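\documentclass[12pt]{amsart}
\usepackage{amssymb,euscript,array,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\eus}{\EuScript}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\esi}{\varepsilon}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GR}[2]{{\mathsf{#1}}_{#2}}
\renewcommand{\le}{\leqslant}
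\renewcommand{\ge}{\geqslant}

\begin{document}
\vskip1.5ex

\title[Maximal eigenvalues of Casimir elements]{Maximal eigenvalues of Casimir elements of Levi subalgebras in all exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\BZ$-grading, Casimir element, exterior power, abelian subspace, Kneser graph}
\subjclass[2020]{17B20, 17B22, 15A75, 05D05}

\begin{abstract}
Let $\h$ be a Levi subalgebra of a simple Lie algebra $\g$ and $\eus C_\h$ its Casimir element with respect to the Killing form of $\g$. We compute the maximal eigenvalue of $\eus C_\h$ in $\bigwedge^kV$ for every simple $\h$-submodule $V\subset\g/\h$ and every $k$. This replaces an upper bound of Panyushev, which is attained only if $V$ has a $k$-dimensional abelian subspace, with an exact formula. For an arbitrary reductive subalgebra $\h$ and a non-abelian simple $\h$-submodule $V\subset\g$, we show that the abelian subspaces of dimension $(\dim V)/2$ form a Lagrangian Grassmannian, which gives a case-free criterion for their existence. We also sharpen the bound for all $\BZ$-gradings. For $\sln$, our estimate is the best concave one, whereas finding the maximal eigenvalue in $\bigwedge^k\g(1)$ for all $\BZ$-gradings is NP-hard.
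\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Let $\g$ be a complex simple Lie algebra with Killing form $\Phi$, Cartan subalgebra $\te$, root system $\Delta$, set of simple roots $\Pi$, highest root $\theta$, and dual Coxeter number $h^*$. The form induced by $\Phi$ on $\te^*$ is denoted by $(\ ,\ )$, so that $(\theta,\theta)=1/h^*$. For a Levi subalgebra $\h\supset\te$, let $\eus C_\h$ be the Casimir element of $\h$ corresponding to $\Phi\vert_\h$. This article is about the largest eigenvalue of $\eus C_\h$ in the exterior powers of submodules of $\g/\h$.

The basic case is that of a maximal Levi subalgebra, and we keep to the notation of Panyushev~\cite{P19}. The coefficient of $\ap\in\Pi$ in the roots defines the $(\BZ,\ap)$-{\it grading} $\g=\bigoplus_i\g_\ap(i)$. Here $\h=\g_\ap(0)$, and $\g_\ap(1)$ is a simple $\h$-module, whose dimension is denoted by $m$. If $I$ is a set of roots, then $|I|$ is the sum and $\#I$ the number of its elements. The set $\Delta_\ap(i)$ of roots of $\g_\ap(i)$ satisfies $|\Delta_\ap(i)|=q_\ap(i)\vp_\ap$, where $\vp_\ap$ is the fundamental weight. Put
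\[
 q_\ap=\sum_{i\ge1}q_\ap(i),\qquad r_\ap=\frac{(\theta,\theta)}{(\ap,\ap)},\qquad
 \gamma_\ap=\frac{q_\ap}{2h^*r_\ap},\qquad D_\ap=\frac{q_\ap-q_\ap(1)}{r_\ap}.
\]
Let $\delta_\ap(k)$ be the largest eigenvalue of $\eus C_\h$ in $\bigwedge^k\g_\ap(1)$ and $a_\ap$ the largest dimension of an abelian subspace of $\g_\ap(1)$. By~\cite[Theorems 0.1, 0.2]{P19}, $\eus C_\h$ acts on $\g_\ap(1)$ by the scalar $\gamma_\ap$, and
\begin{equation}\label{eq:old}
  \delta_\ap(k)\le k\gamma_\ap,\quad\text{with equality if and only if }k\le a_\ap .
\end{equation}
This goes back to Kostant's theorem on $\bigwedge^k\g$~\cite{Ko65} and its version for periodic gradings~\cite{P01}. If $\g_\ap(1)$ is not abelian, then $a_\ap\le m/2$ \cite[Theorem~4.7]{P19}, and $\ap$ is called {\it good\/} if $a_\ap=m/2$ and {\it bad\/} if $a_\ap<m/2$. A duality argument gives $\delta_\ap(k)$ for $k\ge m-a_\ap$ as well~\cite[Section~5]{P19}, but the range $a_\ap<k<m-a_\ap$ is left undetermined. Our main result covers all $k$. The simple roots are numbered as in~\cite{P19}.

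\begin{thm}\label{thm:main}
For any $\g$, any $\ap\in\Pi$, and $0\le k\le m$, we have
\[
   \delta_\ap(k)=k\gamma_\ap-\frac{e_\ap(k)}{h^*},
\]
where the numbers $e_\ap(k)$ are given by the following two rules:
\begin{itemize}
\item[\sf (i)] $e_\ap(m-k)=e_\ap(k)+D_\ap\,(m/2-k)$;
\item[\sf (ii)] if $k\le m/2$, then $e_\ap(k)=0$, except for the values listed in Table~\ref{tab:main}.
\end{itemize}
For every $k$, the corresponding eigenspace is a multiplicity-free $\h$-module.
\end{thm}

\begin{table}[ht]
\caption{The non-zero numbers $e_\ap(k)$ with $k\le m/2$}\label{tab:main}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{>{$}c<{$}|>{$}c<{$}>{$}c<{$}>{$}c<{$}|>{$}l<{$}}
\g,\ap & m & D_\ap & a_\ap & e_\ap(k)\ \text{ for }\ a_\ap<k\le m/2\\ \hline\hline
\GR{B}{n},\ap_i\ (i\ge3) & i(2n{-}2i{+}1) & i{-}1 & i(n{-}i){+}1 & \binom{k-i(n-i)}{2}\\
\GR{F}{4},\ap_1 & 8 & 7/2 & 2 & 1,\,2\\
\GR{F}{4},\ap_2 & 6 & 3 & 2 & 3/2\\
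\GR{E}{7},\ap_3 & 30 & 6 & 12 & 4,\,8,\,12\\
\GR{E}{7},\ap_7 & 35 & 4 & 15 & 3,\,6\\
\GR{E}{8},\ap_3 & 48 & 10 & 16 & 5,\,10,\,14,\,16,\,18,\,20,\,22,\,24\\
\GR{E}{8},\ap_4 & 40 & 9 & 16 & 6,\,12,\,18,\,24\\
\GR{E}{8},\ap_7 & 64 & 7 & 22 & 3,\,6,\,8,\,9,\,10,\,12,\,13,\,14,\,15,\,16\\
\GR{E}{8},\ap_8 & 56 & 10 & 21 & 6,\,12,\,18,\,24,\,30,\,33,\,36\\ \hline
\end{tabular}
\end{table}

\noindent
Rule {\sf (i)} is a form of the duality just mentioned, and the main work lies in {\sf (ii)}. Theorem~\ref{thm:main} yields the answer for any Levi subalgebra $\h$ and any simple submodule of $\g/\h$ (Corollary~\ref{cor:levi}). It also shows that the sequence $\{\delta_\ap(k)\}$, which is unimodal for good roots \cite[Corollary~5.2]{P19}, fails to be unimodal for exactly two gradings (Corollary~\ref{cor:unimodal}).

The number $e_\ap(k)$ is the minimum of $\sum_{i<j}\|[x_i,x_j]\|^2$ over the orthonormal systems $x_1,\dots,x_k$ in $\g_\ap(1)$. In the simply-laced case, it is also the least number of pairs with sum in $\Delta$ among $k$ roots of $\Delta_\ap(1)$. We solve this extremal problem case by case, without a computer. For $(\GR{E}{7},\ap_7)$ and $(\GR{E}{8},\ap_8)$, it is an instance of Ahlswede's problem on disjoint pairs in uniform set systems, see~\cite{BL,DGS}. The first entry in each of these two rows also follows from a result of Katona et al., see~\cite[Prop.~2.1]{DGS}; the main theorem of~\cite{DGS} requires a much larger ground set.

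The good roots were found by inspection in~\cite{EJK} and~\cite{P19}. Our second theorem explains the outcome and describes all abelian subspaces of half-dimension. Its proof is case-free, and $\h$ need not be a Levi subalgebra.

\begin{thm}\label{thm:lagr}
Let $\h\subset\g$ be any reductive subalgebra and $V\subset\g$ a simple $\h$-submodule with $[V,V]\ne0$. Write $[\h,\h]=\mathfrak r\dotplus\es$, where $\es$ is the centraliser of\/ $[V,V]$ in $[\h,\h]$, and $V=U\otimes M$, where $U$ is a simple $\mathfrak r$-module and $M$ is a simple $\es$-module. Then
\begin{itemize}
\item[\sf (i)] $M$ has a non-degenerate invariant bilinear form, symmetric or skew-symmetric;
\item[\sf (ii)] $\dim A\le(\dim V)/2$ for any abelian subspace $A\subset V$;
\item[\sf (iii)] the abelian subspaces of dimension $(\dim V)/2$ are precisely the spaces $U\otimes L$, where $L\subset M$ is Lagrangian, i.e., isotropic of dimension $(\dim M)/2$.
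\end{itemize}
\end{thm}

\noindent
This contains Theorems~4.7 and~5.4 of~\cite{P19}. It implies that, for simply-laced $\g$ and $\g_\ap(2)\ne0$, the root $\ap$ is bad if and only if the Lie algebra $\bigoplus_i\g_\ap(2i)$ is simple.

Finally, consider an arbitrary $\BZ$-grading, with $\h=\g(0)$ and $\g(1)=V_1\oplus\dots\oplus V_l$, the $V_i$ being simple $\h$-modules. Let $m_i=\dim V_i$, and let $\sigma_i$ be the sum of the roots of $V_i$. For $\bk=(k_1,\dots,k_l)$, write $\delta(\bk)$ for the largest eigenvalue of $\eus C_\h$ in $\Lambda^\bk=\bigotimes_i\bigwedge^{k_i}V_i$, and $\delta_{V_i}(k_i)$ for that in $\bigwedge^{k_i}V_i$. The latter is known from Corollary~\ref{cor:levi}. Set $x_+=\max\{x,0\}$.

\begin{thm}\label{thm:general}
The numbers $\tau_{ij}=-2(\sigma_i,\sigma_j)$, $i<j$, are non-negative and
\[
 \delta(\bk)\le\sum_i\delta_{V_i}(k_i)-\sum_{i<j}\tau_{ij}\Bigl(\frac{k_i}{m_i}+\frac{k_j}{m_j}-1\Bigr)_{\!+}.
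\]
If\/ $\g(1)$ is a sum of two abelian $\h$-submodules, which is always so for $\g=\sln$, then the right-hand side is the least concave majorant of $\delta$ on $\prod_i[0,m_i]$.
\end{thm}

\noindent
For arbitrary gradings, the linear bound $\delta(\bk)\le\sum_ik_i\delta_{V_i}(1)$ follows from Kostant's formula for the Laplacian~\cite{Ko61}; see~\cite{Ro} for the relation to abelian subspaces. We do not give an exact formula for reducible $\g(1)$. In fact, we prove that computing the largest eigenvalue in $\bigwedge^k\g(1)$ is NP-hard already for the $\BZ$-gradings of $\sln$ (Proposition~\ref{prop:NP}).

Section~\ref{sect:energy} turns the eigenvalue problem into an extremal problem for sets of roots. Theorem~\ref{thm:lagr} is proved in Section~\ref{sect:half}. The bad roots are treated in Sections~\ref{sect:BF} and~\ref{sect:E}, and Section~\ref{sect:arb} deals with non-maximal Levi subalgebras. The resulting sequences for the exceptional algebras are tabulated in Appendix~\ref{sect:app}.

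We work over $\BC$. The sign `$\dotplus$' stands for a direct sum of ideals, and $[n]=\{1,\dots,n\}$.

\section{Casimir elements and the energy of a subspace}\label{sect:energy}

\subsection{The energy}
Let $V_1,V_2,Z$ be finite-dimensional unitary modules over a compact group $K$, and let $[\ ,\ ]:V_1\times V_2\to Z$ be an equivariant bilinear map. Hermitian products are linear in the first argument. For subspaces $A\subset V_1$ and $B\subset V_2$ with orthonormal bases $\{a_i\}$ and $\{b_j\}$, put
\[
   E(A,B)=\sum_{i,j}\|[a_i,b_j]\|^2 .
\]
This is the squared Hilbert--Schmidt norm of the map $A\otimes B\to Z$. Hence it does not depend on the bases and is additive with respect to orthogonal sums. If $V_1=V_2$ and the bracket is skew-symmetric, then we call $E(A)=\frac12E(A,A)$ the {\it energy\/} of $A$. It vanishes if and only if $A$ is abelian.

The next lemma is a linear analogue of the familiar comparison of complementary sets of vertices in a regular graph.

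\begin{lm}\label{lm:compl}
If\/ $V_1$ and $V_2$ are simple, then
\[
  E(A,B)-E(A^\perp,B^\perp)=\Bigl(\frac{\dim A}{\dim V_1}+\frac{\dim B}{\dim V_2}-1\Bigr)E(V_1,V_2).
\]
\end{lm}
\begin{proof}
If $\{v_j\}$ is an orthonormal basis for $V_2$, then $a\mapsto\sum_j\|[a,v_j]\|^2$ is a $K$-invariant Hermitian form on $V_1$. By Schur's lemma, it is a multiple of $\|a\|^2$. Therefore $E(A,V_2)=\frac{\dim A}{\dim V_1}E(V_1,V_2)$, and likewise $E(V_1,B^\perp)=(1-\frac{\dim B}{\dim V_2})E(V_1,V_2)$. By additivity, the difference of these two numbers is $E(A,B)-E(A^\perp,B^\perp)$.
\end{proof}

\subsection{A variational description of the maximal eigenvalue}
Take any $\BZ$-grading with $\te\subset\h=\g(0)$, and let $\Delta(i)$ be the set of roots of $\g(i)$. Put $\Psi=\Phi/2h^*$ and $\|\mu\|^2=2h^*(\mu,\mu)$ for a weight $\mu$, so that $\|\theta\|^2=2$. Let $x\mapsto-x^*$ be the conjugation with respect to a compact real form, chosen so that $*$ interchanges opposite root spaces. Then $[x,y]^*=[y^*,x^*]$, and $\langle x,y\rangle=\Psi(x,y^*)$ is a positive definite Hermitian product. It is invariant under the corresponding compact form $K$ of the Levi subgroup. We extend it to $\bigwedge^\bullet\g(1)$, where $\eus C_\h$ becomes self-adjoint.

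The simple summands $V_1,\dots,V_l$ of $\g(1)$ are sums of root spaces, hence pairwise orthogonal. Let $\gamma_i$ be the eigenvalue of $\eus C_\h$ on $V_i$. A subspace $A$ is {\it of type\/} $\bk$ if $A=\bigoplus_iA_i$ with $A_i\subset V_i$ and $\dim A_i=k_i$. We write $\omega_A\in\Lambda^\bk\subset\bigwedge^\bullet\g(1)$ for a unit polyvector representing $A$.

The two statements below adapt arguments from~\cite{Ko65}, \cite{P01}, and~\cite[Section~4]{P19}; see also~\cite{Han} for the case of $\bigwedge^\bullet\g$. We include proofs, since the exact constants matter.

\begin{lm}\label{lm:kostant}
If $A$ is of type $\bk$, then $\langle\eus C_\h\omega_A,\omega_A\rangle=\sum_ik_i\gamma_i-E(A)/h^*$.
\end{lm}
\begin{proof}
We have $2h^*\eus C_\h=\sum_jx_jx'_j$, where $\{x_j\}$ and $\{x'_j\}$ are $\Psi$-dual bases for $\h$. Write $\omega_A$ as the exterior product of orthonormal bases for the $A_i$. The terms in which $x_j$ and $x'_j$ act on the same factor contribute $2h^*\sum_ik_i\gamma_i$ to $2h^*\langle\eus C_\h\omega_A,\omega_A\rangle$. An unordered pair of factors $a,b$ contributes twice the number
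\[
 \sum_j\bigl(\langle[x_j,a],a\rangle\langle[x'_j,b],b\rangle-\langle[x_j,a],b\rangle\langle[x'_j,b],a\rangle\bigr).
\]
Since $[\g(1),\g(-1)]\subset\h$, this equals $\Psi([a,a^*],[b,b^*])-\Psi([a,b^*],[b,a^*])$. By the Jacobi identity, the last expression is $\Psi([a,b],[a^*,b^*])=-\|[a,b]\|^2$.
\end{proof}

We identify a subset $I\subset\Delta(1)$ with the sum of its root spaces, which defines $E(I)$ and $\omega_I$. If $v_\mu$ is a unit root vector, then the standard $\mathfrak{sl}_2$-computation gives
\begin{equation}\label{eq:N}
  E(I)=\sum_{\{\mu,\nu\}\subset I}\|[v_\mu,v_\nu]\|^2,\qquad \|[v_\mu,v_\nu]\|^2=\tfrac12\,p'(p+1)\|\mu\|^2,
\end{equation}
where $\nu-p\mu,\dots,\nu+p'\mu$ is the $\mu$-string through $\nu\ne\mu$. We say that $I$ is a {\it lower ideal\/} if $\mu\in I$, $\beta\in\Delta^+(0)$, and $\mu-\beta\in\Delta$ imply $\mu-\beta\in I$.

\begin{prop}\label{prop:var}
Let $e(\bk)$ be the minimal energy of a subspace of type $\bk$. Then
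\begin{itemize}
\item[\sf (i)] $\delta(\bk)=\sum_ik_i\gamma_i-e(\bk)/h^*$, and $e(\bk)$ is attained on a lower ideal;
\item[\sf (ii)] the $\delta(\bk)$-eigenspace in $\Lambda^\bk$ is spanned by the $\omega_A$ with $E(A)=e(\bk)$. It is multiplicity-free, and its lowest weights are the sums $|I|$, where $I$ is a lower ideal of type $\bk$ with $E(I)=e(\bk)$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{lm:kostant}, $\delta(\bk)\ge\sum_ik_i\gamma_i-E(A)/h^*$, with equality if and only if $\omega_A$ is in the $\delta(\bk)$-eigenspace. Let $\lb$ be the lowest weight of a simple summand of that eigenspace, and put $2\rho_0=|\Delta^+(0)|$. Then $\delta(\bk)=(\lb,\lb-2\rho_0)$. If $\lb$ were a weight of a simple summand of $\Lambda^\bk$ with lowest weight $\lb'\ne\lb$, then $(\lb',\lb'-2\rho_0)>(\lb,\lb-2\rho_0)$ by \cite[13.4, Lemma~C]{Hu}, which is impossible. Thus all non-zero vectors of weight $\lb$ in $\Lambda^\bk$ are lowest weight vectors. This weight space has the basis $\{\omega_I\}$, where $I$ is of type $\bk$ and $|I|=\lb$. Hence each such $I$ is a lower ideal and $\omega_I$ lies in the eigenspace. This proves {\sf (i)}. The $K$-translates of these $\omega_I$, for all $\lb$, span the eigenspace.

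Suppose that $I\ne J$ are lower ideals with $|I|=|J|$. Then $|I\setminus J|=|J\setminus I|\ne0$, so $(\mu,\nu)>0$ for some $\mu\in I\setminus J$ and $\nu\in J\setminus I$. It follows that $\mu-\nu\in\Delta(0)$. Depending on the sign of this root, we get $\nu\in I$ or $\mu\in J$, a contradiction. This completes {\sf (ii)}.
\end{proof}

From now on, $e_\ap(k)$ {\bf means} the minimal energy of a $k$-dimensional subspace of $\g_\ap(1)$. To prove Theorem~\ref{thm:main}, it remains to check rules {\sf (i)} and {\sf (ii)} for these numbers.

\begin{cl}\label{cor:dual}
We have $e_\ap(m-k)=e_\ap(k)+D_\ap(m/2-k)$.
\end{cl}
\begin{proof}
The eigenvalue of $\eus C_\h$ on the line $\bigwedge^m\g_\ap(1)$ is
\[
 (|\Delta_\ap(1)|,|\Delta_\ap(1)|)=q_\ap(1)\,m\,(\vp_\ap,\ap)=\frac{mq_\ap(1)}{2h^*r_\ap}.
\]
So $E(\g_\ap(1))=mD_\ap/2$ by Lemma~\ref{lm:kostant}. Now Lemma~\ref{lm:compl} shows that $E(A^\perp)=E(A)+D_\ap(m/2-k)$ whenever $\dim A=k$.
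\end{proof}

\section{Abelian subspaces of half-dimension}\label{sect:half}

\begin{proof}[Proof of Theorem~\ref{thm:lagr}]
Put $\h'=[\h,\h]$ and $Z=[V,V]$. Let $K$ be the simply connected compact group corresponding to $\h'$, and fix $K$-invariant Hermitian products on $V$ and $Z$. Note that $V$ is a simple $K$-module.

1. For $u,u'\in U$ and $\xi\in Z^*$, the bilinear form $(x,y)\mapsto\xi([u\otimes x,u'\otimes y])$ on $M$ is $\es$-invariant, and not all these forms vanish. By Schur's lemma, they are multiples of one non-degenerate form $\psi$, which is symmetric or skew-symmetric. This gives {\sf (i)}. Moreover,
\[
  [u\otimes x,u'\otimes y]=\psi(x,y)\,b(u,u')
\]
for a non-zero bilinear map $b:U\times U\to Z$. Hence $U\otimes L$ is abelian if and only if $L$ is isotropic.

2. If $A$ is abelian, then Lemma~\ref{lm:compl} gives $E(A^\perp)=(1-2\dim A/\dim V)E(V)$. As $E(V)>0$, this proves {\sf (ii)}. Assume from now on that $\dim A=(\dim V)/2$. Then $A^\perp$ is abelian, too. By part~1, it suffices to show that $A$ is stable under $\End(U)\otimes1=\End_\es(V)$.

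For $z\in Z$, define an antilinear map $T_z:V\to V$ by
\[
   \langle y,T_zx\rangle=\langle[x,y],z\rangle .
\]
Then $T_z\ne0$ for $z\ne0$, and $gT_zg^{-1}=T_{gz}$ for $g\in K$. Since $\langle y,T_zx\rangle=-\langle x,T_zy\rangle$, the adjoint of the linear operator $T_zT_{z'}$ is $T_{z'}T_z$, and $\langle x,T_z^2x\rangle=-\|T_zx\|^2$. Let $\eus A\subset\End(V)$ be the associative algebra generated by $1$ and all $T_zT_{z'}$. As $A$ and $A^\perp$ are abelian, we have $T_zA\subset A^\perp$ and $T_zA^\perp\subset A$. Therefore $A$ is $\eus A$-stable, and we only have to prove that $\End_\es(V)\subset\eus A$.

3. The algebra $\eus A$ is closed under taking adjoints, hence semisimple. The connected group $K$ normalises $\eus A$ and thus fixes its central idempotents. Since $V$ is simple, $\eus A$ is a simple algebra. So we can write $V=U_1\otimes M_1$ with $\eus A=\End(U_1)\otimes1$.

All derivations of $\eus A$ are inner. Hence each $x\in\h'$ acts on $V$ as $x_1\otimes1+1\otimes x_2$, with unique traceless $x_1$ and $x_2$. This makes $U_1$ and $M_1$ into $\h'$-modules, which are simple because $V$ is. No simple ideal of $\h'$ acts non-trivially on both. Indeed, its adjoint module would then occur in $\End(U_1)$ and in $\End(M_1)$, producing a non-scalar $\h'$-invariant in $\End(V)$. Let $\es_1$ be the sum of the simple ideals acting non-trivially on $M_1$. Then $\es_1$ acts trivially on $U_1$ and irreducibly on $M_1$, whence $\eus A=\End_{\es_1}(V)$.

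4. Let us show that $\es_1\subset\es$. Fix a maximal torus in the factor of $K$ corresponding to $\es_1$, and let $0\ne z\in Z$ be a vector of weight $\nu$ for this torus. The operator $T_z^2$ is non-zero and self-adjoint, and it commutes with $\es_1$. Therefore its image $Y$ is a non-zero $\es_1$-module, and $T_z$ maps $Y$ bijectively onto itself. Being antilinear, $T_z$ takes vectors of weight $\mu$ to vectors of weight $\nu-\mu$. So the multiset of weights of $Y$ is stable under $\mu\mapsto\nu-\mu$. Its sum is zero, since $\es_1$ is semisimple, and hence $\nu=0$. Thus $\es_1$ acts trivially on $Z$, and $\End_\es(V)\subset\End_{\es_1}(V)=\eus A$.
\end{proof}

\begin{cl}\label{cor:good}
Suppose that $\g_\ap(2)\ne0$, and let $\es$ be the sum of the simple ideals of $\g_\ap(0)$ that commute with $\g_\ap(2)$. Then $\ap$ is good if and only if no root in $\Delta_\ap(1)$ vanishes on $\te\cap\es$. If $\g$ is simply-laced, then $\ap$ is good if and only if\/ $\g^{[2]}=\bigoplus_i\g_\ap(2i)$ is not simple.
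\end{cl}
\begin{proof}
Apply Theorem~\ref{thm:lagr} to $V=\g_\ap(1)$, for which $[V,V]=\g_\ap(2)$. We see that $\ap$ is good if and only if $\dim M$ is even. The module $M$ is self-dual and its weights have multiplicity one. So $\dim M$ is even if and only if $0$ is not a weight of $M$.

Let $\g$ be simply-laced. If $\es=0$, then $\dim M=1$. If $\es\ne0$, then $M$ is non-trivial, because $\g_\ap(0)$ acts faithfully on $V$. Also $(\mu,\beta^\vee)\in\{0,\pm1\}$ for $\mu\in\Delta_\ap(1)$ and $\beta\in\Delta_\ap(0)$. Thus $M$ is minuscule and has no zero weight. Finally, $\g^{[2]}=\ka\dotplus\es$, where $\ka$ is the simple ideal containing $\g_\ap(2)$, see~\cite[Section~3]{P19}.
\end{proof}

\begin{ex}
1) For $(\GR{D}{n},\ap_i)$ with $3\le i\le n-2$, one has $U=\BC^i$ and $M=\BC^{2n-2i}$. In this case, the description of the largest abelian subspaces is known from Hodge theory, cf.~\cite{Ca}. For $(\GR{B}{n},\ap_i)$ with $i\ge3$, one has $M=\BC^{2n-2i+1}$, and $\ap_i$ is bad.

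2) In types $\GR{E}{6}$, $\GR{E}{7}$, $\GR{E}{8}$, the semisimple symmetric subalgebra $\g^{[2]}$ is $\GR{A}{7}$, $\GR{D}{8}$, or the sum of $\GR{A}{1}$ and one more simple ideal. Hence, if $\ap$ is good and $\dim\g_\ap(2)>1$, then $M=\BC^2$, and the abelian subspaces of half-dimension form a projective line.
\end{ex}

By~\cite[Section~5]{P19}, the bad roots are exactly those occurring in Table~\ref{tab:main}. For all other roots, $\g_\ap(1)$ has an abelian subspace of dimension at least $m/2$, and so $e_\ap(k)=0$ for $k\le m/2$. The next two sections verify Table~\ref{tab:main}, including the column $a_\ap$.

\section{The bad roots for $\GR{B}{n}$ and $\GR{F}{4}$}\label{sect:BF}

\noindent
We shall often use the following remark. If a set $I$ of vertices of a $D$-regular graph on $N$ vertices spans $E$ edges, then $D\cdot\#I-2E\le D(N-\#I)$. That is,
\begin{equation}\label{eq:reg}
   E\ge D\,(\#I-N/2).
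\end{equation}
Small sets of integers are written as strings, e.g., $124=\{1,2,4\}$.

\begin{prop}\label{prop:B}
For $(\GR{B}{n},\ap_i)$ and $0\le t\le i$, we have $e_{\ap_i}(i(n-i)+t)=\binom t2$.
\end{prop}
\begin{proof}
Here $\Delta_{\ap_i}(1)=\{\esi_a\mid a\le i\}\cup\{\esi_a\pm\esi_j\mid a\le i<j\}$. The pairs with sum in $\Delta$ are $\{\esi_a,\esi_b\}$ and $\{\esi_a+\esi_j,\esi_b-\esi_j\}$, where $a\ne b$. Each contributes $1$ to~\eqref{eq:N}. The set of all $\esi_a+\esi_j$ together with $t$ short roots has energy $\binom t2$.

Conversely, let $I$ have $i(n-i)+t$ elements, of which $c$ are short. If $c\ge t$, then $E(I)\ge\binom t2$. If $c<t$, we apply~\eqref{eq:reg} to the $(i-1)$-regular graph on the $2i(n-i)$ long roots and obtain $E(I)\ge\binom c2+(i-1)(t-c)\ge\binom t2$.
\end{proof}

\begin{prop}\label{prop:F}
For $\GR{F}{4}$, we have $e_{\ap_1}(k)=0,1,2$ for $k=2,3,4$, and $e_{\ap_2}(k)=0,\frac32$ for $k=2,3$.
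\end{prop}
\begin{proof}
In both cases, $\Delta_\ap(1)$ consists of short roots. By~\eqref{eq:N}, a pair $\{\mu,\nu\}$ contributes $0$, $1$, $\frac12$ according as $\|\mu-\nu\|^2=1,2,3$. It suffices to examine the lower ideals.

For $\ap_1$, we have the spin module of $\mathfrak{so}_7$. Its weights correspond to the subsets $F\subset[3]$, and the squared distance is $\#(F\triangle F')$. The lower ideals with $2$, $3$, or $4$ elements are $\{\varnothing,1\}$, $\{\varnothing,1,2\}$, $\{\varnothing,1,2,12\}$, and $\{\varnothing,1,2,3\}$. Their energies are $0,1,2,3$.

For $\ap_2$, we have $\BC^2\otimes\BC^3$. The weights are the pairs $(a,b)\in[2]\times[3]$. A change of $a$ adds $1$ to the squared distance, and a change of $b$ adds $2$. Thus $\{(1,1),(2,1)\}$ has energy $0$. The lower ideals with three elements are $\{(1,1),(2,1),(1,2)\}$ and $\{(1,1),(1,2),(1,3)\}$, with energies $\frac32$ and $3$.
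\end{proof}

\section{The bad roots for $\GR{E}{7}$ and $\GR{E}{8}$}\label{sect:E}

\noindent
Join $\mu,\nu\in\Delta_\ap(1)$ by an edge if $\mu+\nu\in\Delta$, i.e., if $\|\mu-\nu\|^2=6$. By~\eqref{eq:N}, $E(I)$ is the number of edges spanned by $I$. The $[\h,\h]$-module $\g_\ap(1)$ is read off from the Dynkin diagram. We encode a weight of $\bigwedge^j\BC^N$ by a $j$-subset of $[N]$. A weight $\frac12(\pm\esi_1\pm\dots\pm\esi_N)$ of the half-spin module $S_N$ of $\mathfrak{so}_{2N}$ is encoded by its set of plus signs, which has even size. Since $\mu-\nu$ is in the root lattice of $\h$, each tensor factor contributes the size of the symmetric difference to $\|\mu-\nu\|^2$. This gives the following graphs.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{>{$}c<{$}|>{$}c<{$}|l|l}
\g,\ap & \g_\ap(1) & vertices & adjacency\\ \hline\hline
\GR{E}{8},\ap_7 & S_7 & even $F\subset[7]$ & $\#(F\triangle F')=6$\\
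\GR{E}{7},\ap_7 & \bigwedge^3\BC^7 & triples $F\subset[7]$ & $F\cap F'=\varnothing$\\
\GR{E}{8},\ap_8 & \bigwedge^3\BC^8 & triples $F\subset[8]$ & $F\cap F'=\varnothing$\\
\GR{E}{7},\ap_3 & \BC^3\otimes\bigwedge^2\BC^5 & $(a,F)$: $a\in[3]$, pair $F\subset[5]$ & $a\ne a'$, $F\cap F'=\varnothing$\\
\GR{E}{8},\ap_4 & \BC^4\otimes\bigwedge^2\BC^5 & $(a,F)$: $a\in[4]$, pair $F\subset[5]$ & $a\ne a'$, $F\cap F'=\varnothing$\\
\GR{E}{8},\ap_3 & \BC^3\otimes S_5 & $(a,F)$: $a\in[3]$, even $F\subset[5]$ & $a\ne a'$, $\#(F\triangle F')=4$\\ \hline
\end{tabular}
\end{center}

We take $\esi_j-\esi_i$ and (for $\mathfrak{so}_{2N}$) $\esi_j+\esi_i$, $j>i$, as the positive roots of $\h$. A lower ideal is then stable under decreasing $a$, under replacing an element of $F$ with a smaller one not in $F$, and, for $S_N$, under deleting two elements of $F$.

\textbullet\ {\it Upper bounds.} Suppose that $L$ and $L'$ are disjoint independent sets and each vertex of $L'$ has exactly $c$ neighbours in $L$. Then $e_\ap(\#L+t)\le ct$ for $0\le t\le\#L'$. We shall simply list suitable $L$, $L'$, and $c$.

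\textbullet\ {\it Lower bounds.} By Proposition~\ref{prop:var}, it suffices to estimate $E(I)$ for a lower ideal $I$ with $k$ elements. Given $J\subset I$, let $c(\mu)$ be the number of neighbours of $\mu$ in $J$. For any $s$,
\begin{equation}\label{eq:count}
  E(I)-E(I\setminus J)\ \ge\ \sum_{\mu\in I\setminus J}c(\mu)\ \ge\ s\,(k-\#J)-\sum_{\mu\in I\setminus J}(s-c(\mu))_+ .
\end{equation}

\begin{prop}\label{prop:E87}
For $(\GR{E}{8},\ap_7)$ and $k=22,23,\dots,32$, the numbers $e_\ap(k)$ are
\[
   f(k)=0,\ 3,\ 6,\ 8,\ 9,\ 10,\ 12,\ 13,\ 14,\ 15,\ 16 .
\]
\end{prop}
\begin{proof}
The upper bounds for $k\le24$, $25\le k\le27$, and $k\ge28$ come, respectively, from
\begin{itemize}
\item $L=\{F\mid\#F\le2\}$, $L'=\{1234,1235\}$, with $\#L=22$ and $c=3$;
\item $L=\{\varnothing,17\}\cup\{\text{pairs in }[6]\}$, $L'=\{F\subset[6]\mid\#F=4,\ 1\in F\}$, with $\#L=17$ and $c=1$;
\item $L=\{\text{even subsets of }[5]\}$, $L'=\{[6]\setminus F\mid F\in L\}$, with $\#L=16$ and $c=1$.
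\end{itemize}
For the lower bound, note that $f(k)$ does not exceed any of the numbers
\[
   3(k-22),\qquad 2(k-21),\qquad \max\{k-17,\,2(k-22)\},\qquad k-16 .
\]

If $56\notin I$, then each $F\in I$ has at most one element in $\{5,6,7\}$. There are $8$ even sets with no such element, and the $24$ even sets with exactly one induce a $2$-regular graph. By~\eqref{eq:reg}, $E(I)\ge2(k-8-12)>2(k-21)$.

Suppose that $56\in I$, and take $J=\{F\in I\mid\#F\le2\}$. Then $J$ consists of all even sets of size at most $2$ other than the pairs $\{x,7\}$, $x\in X$, for some $X\subset[6]$. Put $j=\#X$, so that $\#J=22-j$. We have
\[
  c([6]\setminus\{x,y\})=3-\#(\{x,y\}\cap X),\qquad c([6])=7-j ,
\]
and $c(F)\ge3$ if $7\in F$ and $\#F\ge4$. In particular, $c\ge1$ on $I\setminus J$. If $j\le5$, then at most $\binom j2$ elements of $I\setminus J$ have $c=1$. Thus~\eqref{eq:count} gives
\[
  E(I)\ge k-22+j,\qquad\text{and}\qquad E(I)\ge2(k-22+j)-\tbinom j2\quad\text{if }j\le5 .
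\]
This yields $E(I)\ge k-16$ for $j=6$, $E(I)\ge\max\{k-17,2(k-22)\}$ for $j=5$, and $E(I)\ge2(k-21)$ for $1\le j\le4$. If $j=0$, then $c\ge3$ on $I\setminus J$ and $E(I)\ge3(k-22)$.
\end{proof}

\begin{cl}\label{cor:E77}
For $(\GR{E}{7},\ap_7)$ and $k=15,16,17$, we have $e_\ap(k)=3(k-15)$.
\end{cl}
\begin{proof}
For the upper bound, take $L=\{F\mid1\in F\}$, $L'=\{234,235\}$, and $c=3$. Conversely, add the seven singletons to a family $I$ of $k$ triples and apply the map $F\mapsto F\triangle\{1\}$. This map preserves symmetric differences, and a singleton differs from any triple or singleton in at most four elements. We obtain $k+7$ vertices spanning $E(I)$ edges in the graph of Proposition~\ref{prop:E87}. Hence $E(I)\ge f(k+7)$.
\end{proof}

\begin{prop}\label{prop:E88}
For $(\GR{E}{8},\ap_8)$ and $21\le k\le28$, we have $e_\ap(k)=\min\{6(k-21),\,3(k-16)\}$.
\end{prop}
\begin{proof}
The upper bounds come from
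\begin{itemize}
\item $L=\{F\mid1\in F\}$, $L'=\{F\mid\min F=2\}$, with $\#L=21$ and $c=6$;
\item $L=\{F\mid\#(F\cap[3])\ge2\}$, $L'=\{\{x,4,y\}\mid x<4<y\}$, with $\#L=16$ and $c=3$.
\end{itemize}
Let $22\le k\le26$. Since $6(k-21)=30-6(26-k)$, it is enough to find $s\le6$ such that
\begin{equation}\label{eq:slope}
   E(I)\ge30-s(26-k).
\end{equation}
If $178\in I$, then $I$ contains all triples through $1$. Every other triple is disjoint from six of them, so $s=6$ will do. If $156\notin I$, then each $F\in I$ has at least two elements in $[4]$. Four triples lie in $[4]$, and the $24$ triples with exactly two elements in $[4]$ induce a $3$-regular graph. By~\eqref{eq:reg}, $E(I)\ge3(k-16)$, which is~\eqref{eq:slope} with $s=3$.

Now let $156\in I$ and $178\notin I$. Take $J=\{F\in I\mid1\in F\}$ and set
\[
 P=\{2,\dots,6\},\qquad X=\{x\in P\mid\{1,x,8\}\notin I\},\qquad Y=\{x\in P\mid\{1,x,7\}\notin I\}.
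\]
Then $Y\subset X$ are final segments of $P$. With $u=\#X$ and $v=\#Y$, we have $\#J=20-u-v$. Let $w(x)\in\{0,1,2\}$ be the number of the sets $X,Y$ containing $x$. For a triple $F\not\ni1$, put $Q=\{2,\dots,8\}\setminus F$. Then
\[
 c(F)=\begin{cases}
  5-w(x)-w(y), & Q=\{x,y,7,8\},\\
  6-\#(Q\cap X), & 8\in Q,\ 7\notin Q,\\
  6-\#(Q\cap Y), & 7\in Q,\ 8\notin Q,\\
  6, & Q\subset P .
 \end{cases}
\]
Let $\Sigma_s$ be the sum of $(s-c(F))_+$ over {\bf all} triples $F\not\ni1$. By~\eqref{eq:count}, inequality~\eqref{eq:slope} holds as soon as $R_s:=s(6+u+v)-\Sigma_s\ge30$. Using $\sum_{\{x,y\}\subset P}(w(x)+w(y))=4(u+v)$, we find
\begin{align*}
 \Sigma_3&=2\tbinom v2+v(u-v), & R_3&=30-(u-4)(v-3);\\
 \Sigma_4&=4(u+v)-10+\tbinom{5-u}2+\tbinom u3+\tbinom v3, & R_4&=34-\tbinom{5-u}2-\tbinom u3-\tbinom v3;\\
 \Sigma_5&=4(u+v)\quad(\text{if }u\le1), & R_5&=30+u+v\quad(\text{if }u\le1).
\end{align*}
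So we can take $s=5$ if $u\le1$, $s=4$ if $u\in\{2,3\}$, and $s=3$ if $u=4$ or if $u=5$ and $v\le3$. In the remaining case $u=5$, $v\ge4$, neither $128$ nor $137$ belongs to $I$. Then every $F\in I$ other than $127$ lies in $[6]$, contrary to $k\ge22$.

Finally, a set of $k\in\{27,28\}$ vertices spans at least $e_\ap(26)=30>k$ edges. Hence one of its vertices has at least three neighbours in the set. Deleting that vertex, we get $e_\ap(k)\ge e_\ap(k-1)+3$.
\end{proof}

In the last three cases, we say that $(a,F)$ lies {\it over\/} $F$, and we put $I_1=\{F\mid(1,F)\in I\}$. All vertices of the lower ideal $I$ lie over $I_1$. We use~\eqref{eq:count} with $J=\{1\}\times I_1$. For $a\ge2$, the number $c(a,F)=:c(F)$ counts the $F'\in I_1$ with $\#(F\triangle F')=4$.

\begin{prop}\label{prop:petersen}
Let $n=3$ for $(\GR{E}{7},\ap_3)$ and $n=4$ for $(\GR{E}{8},\ap_4)$. Then $e_\ap(4n+t)=2(n-1)t$ for $0\le t\le n$.
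\end{prop}
\begin{proof}
For the upper bound, take $L=[n]\times\{12,13,14,15\}$, $L'=[n]\times\{23\}$, and $c=2(n-1)$. Now let $k=4n+t$ with $1\le t\le n$.

1. Suppose that $34\notin I_1$. Then $I$ lies over $12$ and the hexagon $13,24,15,23,14,25$. The $6n$ vertices over this hexagon induce a $2(n-1)$-regular graph. By~\eqref{eq:reg}, $E(I)\ge2(n-1)(k-n-3n)=2(n-1)t$.

2. Suppose that $25\notin I_1$. Then $I$ has $z\le n$ vertices over $15$, and the others lie over the pairs in $[4]$. The $6n$ vertices over these pairs induce an $(n-1)$-regular graph. So $I$ spans at least $(n-1)p$ edges there, where $p=k-z-3n=n+t-z$. Furthermore, at least $p$ vertices of $I$ lie over $23,24,34$. Each has $z$ neighbours in $I$ over $15$, except for at most $3z$ vertices, which have $z-1$. Therefore $E(I)\ge(n-1+z)p-\min\{p,3z\}$, that is,
\[
  E(I)-2(n-1)t\ \ge\ z(n+1-z)+(n-t)(n-1-z)-\min\{p,3z\}.
\]
If $z\le n-2$, then the right-hand side is non-negative because $z(n+1-z)\ge3z$. If $z=n-1$, it is at least $2(n-1)-(t+1)\ge0$. If $z=n$, then $p=t$ and it equals $0$.

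3. Suppose that $25,34\in I_1$. Then $I_1$ contains all pairs except possibly $35$ and $45$.

If $\#I_1=10$, then $c\equiv3$ and $E(I)\ge3(k-10)$.

If $\#I_1=9$, then $c=2$ on $12,13,23$ and $c=3$ elsewhere. So $E(I)\ge3(k-9)-3(n-1)$.

If $\#I_1=8$, then $c(12)=1$, $c=2$ on $13,24,14,23$, and $c=3$ elsewhere. Let $p$ be the number of vertices of $I\setminus J$ over $13,24,14,23$. The $4(n-1)$ vertices with $a\ge2$ over these four pairs admit a perfect matching, whence $E(I\setminus J)\ge p-2(n-1)$. By~\eqref{eq:count},
\[
  E(I)\ge\bigl(p-2(n-1)\bigr)+3(k-8)-2(n-1)-p=3k-20-4n .
\]
Each of the three bounds is at least $3t+3\ge4t$ if $n=3$, and at least $3t+12\ge6t$ if $n=4$.
\end{proof}

\begin{prop}\label{prop:clebsch}
For $(\GR{E}{8},\ap_3)$ and $16\le k\le24$, we have $e_\ap(k)=\min\{5(k-16),\,2(k-12)\}$.
\end{prop}
\begin{proof}
Among the even subsets of $[5]$, the sets at distance $4$ from $\varnothing$ are the five $4$-sets. Those at distance $4$ from $\{x,y\}$ are the three pairs disjoint from it, $[5]\setminus\{x\}$, and $[5]\setminus\{y\}$. Two $4$-sets are at distance $2$. The upper bounds come from
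\begin{itemize}
\item $L=\{(a,F)\mid a=1\}$, $L'=\{(a,F)\mid a=2\}$, with $c=5$;
\item $L=[3]\times\{\varnothing,12,13,23\}$, $L'=[3]\times\{1234,34,24,14\}$, with $c=2$.
\end{itemize}
Let $k\ge17$. The number $3k-43$ is at least $5(k-16)$ for $k\le18$, and at least $2(k-12)$ for $k\ge19$. Also $4(k-15)\ge3k-43$. Hence it suffices to bound $E(I)$ from below by one of the numbers
\[
    5(k-16),\qquad 2(k-12),\qquad 3k-43,\qquad 4(k-15).
\]

1. If $34\notin I_1$, then $I$ lies over $\varnothing$, $12$, and the same hexagon as above. By~\eqref{eq:reg}, $E(I)\ge4(k-6-9)=4(k-15)$.

2. If $25\notin I_1$, then $I$ has $z\le3$ vertices over $15$, and the others lie over the even subsets of $[4]$. The $24$ vertices over these subsets induce a $2$-regular graph. Put $p=k-z-12$. At least $p$ vertices of $I$ lie over $23,24,34,1234$, which are at distance $4$ from $15$. As in part~2 of the previous proof,
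\[
   E(I)\ge(2+z)p-\min\{p,4z\}.
\]
For $z=0,1,2,3$, this is at least $2(k-12)$, $3k-43$, $3k-42$, $4(k-15)$, respectively.

3. Suppose that $25,34\in I_1$ and $45\notin I_1$. Then $I_1$ consists of the nine sets $\varnothing$, $12$, $13$, $14$, $15$, $23$, $24$, $25$, $34$ and some of the sets $35,1234,1235$. Here
\[
  c(\varnothing)=\#(I_1\cap\{1234,1235\}),\qquad c(12)=1+\#(I_1\cap\{35\}).
\]
Each of the other ten sets is at distance $4$ from at least two of the first nine. Therefore $\sum_{F\in I_1}(2-c(F))_+=12-\#I_1$. At most two vertices of $I\setminus J$ lie over any $F$, so~\eqref{eq:count} gives
\[
   E(I)\ge2(k-\#I_1)-2(12-\#I_1)=2(k-12).
\]

4. If $45\in I_1$, then $I_1$ consists of $\varnothing$, all pairs, and $j$ sets of size $4$. Thus $\#J=11+j$, $c(\varnothing)=j$, and $c\ge3$ elsewhere. For $j\le3$, we get $E(I)\ge3(k-11-j)-2(3-j)\ge3k-42$. As $I_1$ omits only $5-j$ even sets, we also have $c\ge j$ everywhere, and $E(I)\ge j(k-11-j)$. This is $4(k-15)$ for $j=4$ and $5(k-16)$ for $j=5$.
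\end{proof}

All rows of Table~\ref{tab:main} are now established. Together with Proposition~\ref{prop:var} and Corollary~\ref{cor:dual}, this proves Theorem~\ref{thm:main}.

\begin{cl}\label{cor:unimodal}
The sequence $\delta_\ap(0),\dots,\delta_\ap(m)$ is concave unless $\ap$ is a bad root for $\GR{E}{7}$ or $\GR{E}{8}$. It fails to be unimodal exactly for $(\GR{E}{8},\ap_3)$ and $(\GR{E}{8},\ap_4)$.
\end{cl}
\begin{proof}
If $\ap$ is not bad, then $e_\ap(k)=D_\ap(k-m/2)_+$ is convex. For $(\GR{B}{n},\ap_i)$, the successive differences of $e_\ap$ are $0,\dots,0,1,2,\dots,i-1,\dots,i-1$. For the other cases, see Appendix~\ref{sect:app}.
\end{proof}

\section{Arbitrary Levi subalgebras and $\BZ$-gradings}\label{sect:arb}

\noindent
Let $\h$ be any Levi subalgebra and $V$ a simple submodule of $\h^\perp\simeq\g/\h$. By~\cite[Section~1.3]{P19}, there are a simple $\te$-stable subalgebra $\ka\subset\g$ and a simple root $\beta$ of $\ka$ such that $V=\ka_\beta(1)$ and $\h=\ka_\beta(0)\dotplus\el$, where $[\el,\ka]=0$. Let $\bar\theta$ be the highest root of $\ka$, and let $q_\beta,r_\beta,e_\beta$ refer to the $(\BZ,\beta)$-grading of $\ka$.

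\begin{cl}\label{cor:levi}
For $0\le k\le\dim V$, the largest eigenvalue of\/ $\eus C_\h$ in $\bigwedge^kV$ is
\[
   \delta_V(k)=(\bar\theta,\bar\theta)\Bigl(\frac{kq_\beta}{2r_\beta}-e_\beta(k)\Bigr).
\]
\end{cl}
\begin{proof}
The ideal $\el$ is $\Phi$-orthogonal to $\ka$ and acts trivially on $V$. On the weights of $\ka$, the form $(\ ,\ )$ is $h^*(\ka)(\bar\theta,\bar\theta)$ times the form induced by the Killing form of $\ka$. Hence $\delta_V(k)=h^*(\ka)(\bar\theta,\bar\theta)\,\delta_\beta(k)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The top exterior powers of $V_i$, $V_j$, and $V_i\oplus V_j$ are one-dimensional $\h$-modules. The eigenvalues of $\eus C_\h$ on them are $(\sigma_i,\sigma_i)$, $(\sigma_j,\sigma_j)$, and $(\sigma_i+\sigma_j,\sigma_i+\sigma_j)$. Comparing with Lemma~\ref{lm:kostant}, we obtain $\tau_{ij}=E(V_i,V_j)/h^*\ge0$. Put $x_i=k_i/m_i$. If $A=\bigoplus_iA_i$ is of type $\bk$, then Lemma~\ref{lm:compl} gives
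\[
  E(A)=\sum_iE(A_i)+\sum_{i<j}E(A_i,A_j)\ge\sum_iE(A_i)+h^*\sum_{i<j}\tau_{ij}(x_i+x_j-1)_+ .
\]
The required inequality now follows from Proposition~\ref{prop:var}. It is an equality if all $x_i\in\{0,1\}$.

Suppose that $[l]=P\sqcup P'$, where $\bigoplus_{i\in P}V_i$ and $\bigoplus_{i\in P'}V_i$ are abelian. Then $\delta_{V_i}(k_i)=k_i\gamma_i$, so the bound is a concave function of $x\in[0,1]^l$. Moreover, $\tau_{ij}=0$ if $i$ and $j$ are in the same part. Set $y_i=x_i$ for $i\in P$ and $y_i=1-x_i$ for $i\in P'$. The non-linear terms become $(y_i-y_j)_+$. Hence the bound is affine on each simplex $0\le y_{\pi(1)}\le\dots\le y_{\pi(l)}\le1$, where $\pi$ is a permutation. These simplices cover the cube, and at their vertices the bound equals $\delta$. So no concave majorant of $\delta$ is smaller at any point.

For $\sln$, one has $\BC^n=\bigoplus_jW_j$ and $\g(1)=\bigoplus_j\operatorname{Hom}(W_j,W_{j+1})$, and the parity of $j$ provides the partition.
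\end{proof}

Our last result shows that, unless $\mathrm P=\mathrm{NP}$, Theorem~\ref{thm:main} has no extension to all $\BZ$-gradings by a formula that can be evaluated in polynomial time. A sequence of positive integers $(n_0,\dots,n_l)$ with sum $n$ defines the grading of $\sln$ with $\dim W_j=n_j$. Let $\delta(k)$ be the largest eigenvalue of $\eus C_{\g(0)}$ in $\bigwedge^k\g(1)$.

\begin{prop}\label{prop:NP}
Computing $\delta(k)$ from the binary expansions of $n_0,\dots,n_l$ and $k$ is NP-hard.
\end{prop}
\begin{proof}
Split $[n]$ into consecutive blocks of sizes $n_0,\dots,n_l$. A root in $\Delta(1)$ is an arc from a point of one block to a point of the next. Two arcs are adjacent, i.e., have sum in $\Delta$, if one ends where the other starts. By Corollary~\ref{cor:levi}, $2n\,\eus C_{\g(0)}$ acts on $\operatorname{Hom}(W_j,W_{j+1})$ as $n_j+n_{j+1}$.

We use the NP-complete subset sum problem~\cite{Ka}: given positive integers $b_1,\dots,b_p$ and $S$, decide whether $S=\sum_{j\in P}b_j$ for some $P\subset[p]$. We may assume that $S\le\sum_jb_j$. Put $b=\max_jb_j$ and $N=3b+3$, and let $(n_0,\dots,n_l)$ be the concatenation of the $p$ groups
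\[
   (N+b_j,\ \ 2b_j+1,\ \ 1,\ \ 1,\ \ N-b_j),\qquad j=1,\dots,p .
\]
Give an arc $\mu$ between blocks of sizes $a$ and $a'$ the weight $w(\mu)=a+a'+2N-1$, and set $G(I)=\sum_{\mu\in I}w(\mu)-2E(I)$. By Proposition~\ref{prop:var},
\[
   \max_{\#I=k}G(I)=2n\,\delta(k)+(2N-1)k .
\]
Call an arc {\it inner\/} if it starts or ends in the third block of a group, and {\it outer\/} otherwise. Let $O$ be the set of outer arcs. An outer arc has weight at least $3N-b$ and at most $N+b+1$ neighbours. Since $3N-b>2(N+b+1)$, every $I$ that maximises $G$ among all subsets of $\Delta(1)$ contains $O$.

Let $I\supset O$. Suppose that $I$ has $x_j\le2b_j+1$ arcs entering and $y_j\le1$ arcs leaving the third block of the $j$-th group. An entering arc has weight $2N+2b_j+1$ and $N+b_j$ outer neighbours. The leaving arc has weight $2N+1$ and $N-b_j$ outer neighbours. Hence
\[
   G(I)=G(O)+\sum_j\bigl(x_j+(2b_j+1)y_j-2x_jy_j\bigr).
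\]
The $j$-th summand has maximum $2b_j+1$, attained exactly at $(x_j,y_j)=(2b_j+1,0)$ and $(0,1)$. Thus the sets maximising $G$ have the cardinalities $\#O+p+2\sum_{j\in P}b_j$, $P\subset[p]$. Taking $k=\#O+p+2S$, we see that $S$ is a subset sum if and only if
\[
   2n\,\delta(k)+(2N-1)k=G(O)+\sum_j(2b_j+1).
\]
The numbers $\#O$ and $G(O)$ are computable from the block sizes in polynomial time.
\end{proof}

\appendix
\section{The eigenvalues $\delta_\ap(k)$ in the exceptional bad cases}\label{sect:app}

\noindent
Table~\ref{tab:incr} lists the integers
\[
 2h^*r_\ap\bigl(\delta_\ap(k)-\delta_\ap(k-1)\bigr)=q_\ap-2r_\ap\bigl(e_\ap(k)-e_\ap(k-1)\bigr),\qquad k=1,\dots,m,
\]
as given by Theorem~\ref{thm:main}. An exponent indicates the number of repetitions. Since $\delta_\ap(0)=0$, the partial sums of a row are the numbers $2h^*r_\ap\delta_\ap(k)$.

\begin{table}[ht]
\caption{Successive differences of $2h^*r_\ap\delta_\ap(k)$}\label{tab:incr}
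\renewcommand{\arraystretch}{1.2}
\begin{tabular}{>{$}c<{$}|>{$}c<{$}|>{$}l<{$}}
\g,\ap & 2h^*r_\ap & \text{differences}\\ \hline\hline
\GR{F}{4},\ap_1 & 36 & 11^2,\ 7^2,\ 1^2,\ (-3)^2\\
\GR{F}{4},\ap_2 & 36 & 7^2,\ 1^2,\ (-5)^2\\
\GR{E}{7},\ap_3 & 36 & 10^{12},\ 2^3,\ 6^3,\ (-2)^{12}\\
\GR{E}{7},\ap_7 & 36 & 14^{15},\ 8^2,\ 10,\ 12^2,\ 6^{15}\\
\GR{E}{8},\ap_3 & 60 & 14^{16},\ 4^2,\ 6,\ 10^5,\ (-2)^5,\ 2,\ 4^2,\ (-6)^{16}\\
\GR{E}{8},\ap_4 & 60 & 11^{16},\ (-1)^4,\ 5^4,\ (-7)^{16}\\
\GR{E}{8},\ap_7 & 60 & 23^{22},\ 17^2,\ 19,\ 21^2,\ 19,\ 21^4,\ 11^4,\ 13,\ 11^2,\ 13,\ 15^2,\ 9^{22}\\
\GR{E}{8},\ap_8 & 60 & 17^{21},\ 5^5,\ 11^2,\ 3^2,\ 9^5,\ (-3)^{21}\\ \hline
\end{tabular}
\end{table}

\end{document}
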